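\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\CB}{\mathcal{B}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Nef}{\mathrm{Nef}}
\newcommand{\Amp}{\mathrm{Amp}}
\newcommand{\Psef}{\mathrm{Psef}}
\newcommand{\BBig}{\mathrm{Big}}
\newcommand{\hgt}{\mathrm{ht}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ol}{\overline}
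\newcommand{\wt}{\widetilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Nef cones and successive minima: the general case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

In this paper, we extend the two theorems of Guo--Yuan \cite{GY25}, which treat the product of a curve with its Jacobian when this product has Picard number 3. We describe the cones of divisors on the product of any smooth projective variety with any abelian variety, and we compute the successive minima for every line bundle of positive relative degree when the first factor is a curve. We then find all the values that the height and the successive minima of a variety can take over a higher dimensional function field. In particular, Zhang's second inequality fails for every variety of positive dimension over every such field, and by an arbitrarily large amount.

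\subsection{The cones}

Let $k$ be an algebraically closed field of any characteristic. Varieties are integral. For a smooth projective variety $Y$ over $k$, we write
$$\Amp(Y),\quad \Nef(Y),\quad \BBig(Y),\quad \Psef(Y)$$
for the ample, nef, big and pseudo-effective cones in $\NS(Y)_\RR$ (cf. \cite{Laz04}). The second and the fourth are the closures of the first and the third.

Let $A$ be an abelian variety of dimension $d>0$, and let $p_1,p_2$ be the projections of $Y\times A$. Suppose for a moment that $Y=C$ is a curve of genus $g>0$. Let $J$ be its Jacobian, $\theta$ the theta class, and $Q$ the Poincar\'e bundle on $C\times J$, trivialized along $x_0\times J$ for a point $x_0\in C(k)$. Put
$$\alpha_1=p_1^*[x_0],\qquad Q_u=(\id\times u)^*Q,\quad u\in\Hom(A,J).$$
The linear map $u\mapsto Q_u$ and the quadratic map $u\mapsto u^*\theta$ extend to $\Hom(A,J)_\RR$. By the universal property of $J$, every class in $\NS(C\times A)_\RR$ has a unique expression
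$$a\,\alpha_1+p_2^*\beta+Q_u,\qquad a\in\RR,\quad \beta\in\NS(A)_\RR,\quad u\in\Hom(A,J)_\RR.$$

\begin{theorem}\label{cones}
Let $Y$ be a smooth projective variety of positive dimension.
\begin{enumerate}[(1)]
\item A class $\xi\in\NS(Y\times A)_\RR$ is ample (resp. big) if and only if its restriction to a fiber $y\times A$ is ample and $p_{1*}(\xi^{d+1})$ is ample (resp. big) on $Y$.
\item For every curve $C$ as above,
$$\Amp(C\times A)=\BBig(C\times A)=\{a\,\alpha_1+p_2^*\beta+Q_u:\ \beta\text{ ample},\ a\,\beta^d>d\,u^*\theta\cdot\beta^{d-1}\},$$
and $\Nef(C\times A)=\Psef(C\times A)$ is the closure of this set.
\end{enumerate}
\end{theorem}

For $A=J$, $\beta=b\,\theta$ and $u=c\in\RR$, the inequality reads $ab>gc^2$, which recovers \cite[Thm. 1.1]{GY25}. The proof completes a square by means of a fiberwise isogeny of $Y\times A$. These maps generalize the morphisms $f_{m,n}$ of the loc. cit.

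\subsection{Successive minima}

Let $B$ be a normal projective variety of dimension $d>0$ over $k$, with an ample line bundle $M$ and function field $K$. Let $X$ be a projective variety of dimension $n>0$ over $K$, with an ample line bundle $L$. A \emph{model} of $(X,L)$ consists of a projective variety $\CX$ over $k$, a morphism $\pi:\CX\to B$ with generic fiber $X$, and a class $\CL\in\Pic(\CX)_\RR$ extending $L$. The model is \emph{$\pi$-nef} or \emph{nef} if $\CL$ is so. We write $M$ also for $\pi^*M$. The heights of a point $x\in X(\ol K)$, with closure $\bar x$ in $\CX$, and of $X$ are
$$h_\CL(x)=\frac{\bar x\cdot\CL\cdot M^{d-1}}{\deg(x)},\qquad
h_\CL(X)=\frac{\CL^{n+1}\cdot M^{d-1}}{(n+1)L^n}.$$
The \emph{successive minima} are
$$e_i(\CL)=\sup_{Z}\ \inf_{x\in (X\setminus Z)(\ol K)}h_\CL(x),\qquad 1\leq i\leq n+1,$$
where $Z$ runs over the closed subsets of $X$ of codimension at least $i$. For $d=1$, the geometric form of Zhang's theorem \cite[Thm. 5.2]{Zha95} says that a $\pi$-nef model satisfies
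\begin{equation}\label{zhang}
e_1(\CL)\ \geq\ h_\CL(X)\ \geq\ \frac{e_1(\CL)+\cdots+e_{n+1}(\CL)}{n+1}.
\end{equation}
The first inequality persists for $d>1$. Guo--Yuan \cite[Thm. 1.2]{GY25} disproved the second one by computing both sides for one line bundle on $C\times J\to J$, assuming $\rho(C\times J)=3$. Here is the general computation.

\begin{theorem}\label{product}
Take $\pi$ to be $p_2:C\times A\to A$, with any ample $M$ on $A$. Let $\CL$ be a line bundle of class $a\,\alpha_1+p_2^*\beta+Q_u$ with $a>0$. Let $\lambda_1\geq\cdots\geq\lambda_d\geq0$ be the roots of the polynomial $t\mapsto (tM-u^*\theta)^d$. Then
$$e_1(\CL)=e_2(\CL)=\beta\cdot M^{d-1}-\frac{M^d}{ad}\,\lambda_1,\qquad
h_\CL(C_K)=\beta\cdot M^{d-1}-\frac{M^d}{ad}\,(\lambda_1+\cdots+\lambda_d).$$
The minimum is attained if and only if $\lambda_1\in\QQ$, and then it is attained at infinitely many points.
\end{theorem}

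The number of non-zero $\lambda_i$ is $\dim u(A)$. Hence \eqref{zhang} holds here exactly when $\dim u(A)\leq1$. For $A=J$, $\beta=M=\theta$, $u=1$ and $a=g$, we get the values $(g-1/g)(g-1)!$ and $(g-1)(g-1)!$ of \cite{GY25}, now for every curve.

The failure of \eqref{zhang} raises the question of which relations between the height and the minima do hold for $d>1$. Our main theorem answers it for each $(B,M,X,L)$ separately.

\begin{theorem}\label{main}
Fix $(B,M,X,L)$ with $d\geq2$, and let $c,a_1,\dots,a_{n+1}$ be real numbers. There is a $\pi$-nef model of $(X,L)$ with
\begin{equation}\label{values}
h_\CL(X)=c,\qquad e_i(\CL)=a_i\quad(1\leq i\leq n+1)
\end{equation}
if and only if $a_1\geq\cdots\geq a_{n+1}$ and either $c<a_1$ or $c=a_1=\cdots=a_{n+1}$.
\end{theorem}

The models that we construct become nef after adding a multiple of $M$, which shifts all the numbers in \eqref{values} by the same constant. So nefness does not restore any inequality invariant under such shifts. It does give the weaker bound in (1) below (cf. \cite[Cor. 5.2]{Mor00}), and this bound turns out to be optimal.

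\begin{theorem}\label{nef}
Fix $(B,M,X,L)$ with $d\geq2$.
\begin{enumerate}[(1)]
\item Every nef model satisfies $e_{n+1}(\CL)\geq0$ and $e_1(\CL)\leq(n+1)h_\CL(X)$.
\item Let $a_1\geq\cdots\geq a_{n+1}\geq0$, with $a_i=0$ for $i>d$. Then \eqref{values} holds for some nef model whenever $a_1/(n+1)<c<a_1$. If the $a_i$ are rational, then $c=a_1/(n+1)$ also occurs.
\item There is a nef model with $e_{n+1}(\CL)\geq (d!)^{-1/d}(n+1)^{1-1/d}\,h_\CL(X)>0$.
\end{enumerate}
\end{theorem}

If $d>n$, the vanishing condition in (2) is empty, so the closure of the set of values of nef models is completely determined. This covers the setting of curves considered in \cite{GY25}. For every curve $X$ and every $d\geq2$, the closure is the cone
$$0\leq e_2\leq e_1,\qquad h\leq e_1\leq 2h,$$
and the extreme case $e_1=e_2=2h>0$ occurs. The ratio $e_2/h$ in \cite{GY25} is $1+1/g\leq3/2$. For nef models with $2\leq d\leq n$, we do not know the exact range of $e_{d+1},\dots,e_{n+1}$, and (3) is only a lower bound for the optimal ratio.

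The idea behind both theorems can be seen on the hyperplane $x_0+t_1x_1+\cdots+t_dx_d=0$ over $K=k(t_1,\dots,t_d)$. A point with $x_i\neq0$ has height at least 1 with respect to the single variable $t_i$. Every point is caught by some variable, while the hyperplane has height only $1/d$.

Next we turn to the heights of Moriwaki \cite{Mor00}. A remark in \cite{GY25} asserts, without proof, that the second inequality fails for them too. Let $\CB$ be a projective arithmetic variety whose generic fiber is smooth of dimension $d\geq1$, and let $K=\QQ(\CB)$. Let $\ol M$ be a nef and big hermitian line bundle on $\CB$ with a smooth metric. A model of $(X,L)$ now carries a hermitian $\QQ$-line bundle $\ol\CL$ with a smooth metric. Heights are defined as before, with $\ol M^d$ in place of $M^{d-1}$.

\begin{theorem}\label{arithmetic}
Fix $(\CB,\ol M,X,L)$. Let $a_1\geq\cdots\geq a_{n+1}$, $c<a_1$ and $\epsilon>0$. There is a $\pi$-nef model, with metric semipositive on the fibers of $\pi$, such that
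$$h_{\ol\CL}(X)=c,\qquad |e_i(\ol\CL)-a_i|\leq\epsilon\quad(1\leq i\leq n+1).$$
\end{theorem}

We close the introduction with some related work. Over $\QQ$, Burgos Gil--Philippon--Sombra \cite{BPS15} realized almost every configuration allowed by \eqref{zhang} by toric metrics on $\PP^n$. Theorems \ref{main}--\ref{arithmetic} are modeled on their result. Our models with $c$ close to $a_1$ are toric like theirs, and the new point is to cross the lower bound in \eqref{zhang}. Over global fields, the equality case of the first inequality is due to Balla\"y--Sombra \cite[Thm. 4.22]{BS24}. The ``only if'' part of Theorem \ref{main} is essentially their result combined with Gubler's generic curve \cite[Prop. 5.11]{Gub08}; we include a direct proof.

One can also change the definition of the minima. Chen--Moriwaki \cite{CM22} use heights of subvarieties, and Hultberg \cite{Hul26} proves Zhang-type inequalities over globally valued fields for a modified notion of minima, in response to \cite{GY25}. Our results concern the classical minima, defined by algebraic points. Finally, Lemma \ref{averaging} uses the principle that Galois orbits of bounded geometric height vary slowly with the place. A non-archimedean form of this principle appears in Guo--Shang--Yang--Yuan \cite{GSYY26}.

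\section{The cones}

\subsection{Preliminary results}

For $\xi\in\NS(Y\times A)_\RR$, denote by $\beta$ its restriction to a fiber $y\times A$, which does not depend on $y\in Y(k)$. If $\beta$ is ample, put
$$\eta(\xi)=\frac{p_{1*}(\xi^{d+1})}{(d+1)\beta^d}\in\NS(Y)_\RR.$$

\begin{proposition}\label{square}
Assume that $\xi$ is rational and $\beta$ is ample. There are a morphism $f:Y\to A$ and an integer $N>0$ such that the finite surjective morphism
$$G:Y\times A\longrightarrow Y\times A,\qquad (y,z)\longmapsto(y,f(y)+Nz)$$
satisfies $\xi=G^*\big(p_1^*\eta(\xi)+N^{-2}p_2^*\beta\big)$.
\end{proposition}

\begin{proof}
By homogeneity, we may take $\xi$ to be a line bundle. Let $P$ be the Poincar\'e bundle on $A^\vee\times A$. Its universal property gives
$$\xi=p_1^*\eta_0+p_2^*\beta+(w\times\id)^*P$$
for a line bundle $\eta_0$ on $Y$ and a morphism $w:Y\to A^\vee$. As $\phi_\beta:A\to A^\vee$ is an isogeny, there are $N>0$ and $f:Y\to A$ with $\phi_\beta\circ f=Nw$. The pull-back of $\beta$ by the addition of $A$ is the sum of its pull-backs by the two projections and of $(\phi_\beta\times\id)^*P$. Therefore
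$$G^*p_2^*\beta=p_1^*f^*\beta+N^2p_2^*\beta+N^2(w\times\id)^*P$$
in the N\'eron--Severi group. Thus $\xi=G^*(p_1^*\eta+N^{-2}p_2^*\beta)$ with $\eta=\eta_0-N^{-2}f^*\beta$. Since $G$ is a $Y$-morphism of degree $N^{2d}$, we get $p_{1*}(\xi^{d+1})=(d+1)\beta^d\,\eta$.
\end{proof}

The proof also shows that
\begin{equation}\label{shift}
\eta(\xi+p_1^*\zeta)=\eta(\xi)+\zeta,\qquad \zeta\in\NS(Y)_\RR,
\end{equation}
first for rational classes and then by continuity.

\begin{lemma}\label{numbers}
On $C\times A$, the products $\alpha_1^2$ and $\alpha_1\cdot Q_u$ are numerically trivial. For $\beta_i\in\NS(A)_\RR$,
$$Q_u^j\cdot p_2^*(\beta_1\cdots\beta_{d+1-j})=
\begin{cases}-2\,u^*\theta\cdot\beta_1\cdots\beta_{d-1},&j=2,\\ 0,&j\neq2.\end{cases}$$
In particular,
\begin{equation}\label{top}
(a\,\alpha_1+p_2^*\beta+Q_u)^{d+1}=(d+1)\big(a\,\beta^d-d\,u^*\theta\cdot\beta^{d-1}\big).
\end{equation}
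\end{lemma}

\begin{proof}
We may assume $u\in\Hom(A,J)$. The first assertion holds because $Q_u$ is trivial on $x_0\times A$. Pull-back by $\id\times[m]$ multiplies the displayed intersection number by $m^{j+2(d+1-j)}$, and also by the degree $m^{2d}$. So the number vanishes unless $j=2$.

The determinant of cohomology of $Q+(g-1)\alpha_1$ along $C\times J\to J$ has class $-\theta$, and its formation commutes with the base change $u$. The Grothendieck--Riemann--Roch theorem for $p_2:C\times A\to A$ then gives $-u^*\theta=\frac12p_{2*}(Q_u^2)$.
\end{proof}

\subsection{Determination of the cones}

\begin{proof}[Proof of Theorem \ref{cones}]
Let $U$ be the ample (resp. big) cone of $Y\times A$. Let $V$ be the set of $\xi$ such that $\beta$ is ample and $\eta(\xi)$ is ample (resp. big). Both sets are open. If $\xi\in U$, then its restriction $\beta$ to a general fiber is big. It is therefore ample, since effective divisors on $A$ are nef.

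Ampleness and bigness are invariant under finite surjective pull-back. For ample $\beta$, the class $p_1^*\eta+p_2^*\beta$ is ample (resp. big) if and only if $\eta$ is so. By Proposition \ref{square}, the sets $U$ and $V$ have the same rational points, and hence the same closure.

As $U$ is open and convex, it is the interior of its closure, so $V\subseteq U$. Conversely, let $\xi\in U$, and choose an ample class $\zeta$ on $Y$ with $\xi-p_1^*\zeta\in U\subseteq\ol V$. By \eqref{shift} and continuity, $\eta(\xi)-\zeta$ is nef (resp. pseudo-effective). Thus $\xi\in V$. This proves (1), and (2) follows from (1) and \eqref{top}.
\end{proof}

\section{The successive minima of a product}

In this section we prove Theorem \ref{product}. We use the following facts from \cite[\S\S16, 19--21]{Mum08}. The algebra $\End(A)_\RR$, with the Rosati involution $\dagger$ of $M$, is a product of matrix algebras over $\RR$, $\CC$ or the quaternions, with conjugate transposition. The map $\gamma\mapsto\phi_M^{-1}\phi_\gamma$ identifies $\NS(A)_\RR$ with the symmetric elements, and the ample classes with the positive definite ones. The characteristic polynomial of $\gamma$ is $((tM-\gamma)^d/M^d)^2$. Let $\tr$ be half of the usual trace. It is positive on non-zero positive semidefinite elements, and
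$$\tr(\gamma^{-1}\gamma')=d\,\frac{\gamma'\cdot\gamma^{d-1}}{\gamma^d}$$
for ample $\gamma$ and arbitrary $\gamma'$. Here the products on the right are intersection numbers.

For $v\in\Hom(A,J)_\RR$, put $v^\dagger=\phi_M^{-1}v^\vee\phi_\theta$. Then $v^*\theta$ is identified with $v^\dagger v$, and $\langle v,v'\rangle=\tr(v^\dagger v')$ is an inner product. The largest eigenvalue of $u^\dagger u$ is $\lambda_1$, and $\langle u,u\rangle=\sum\lambda_i$.

\begin{proof}[Proof of Theorem \ref{product}]
Consider classes $D=\alpha_1+p_2^*\gamma+Q_v$ of degree 1 on the fibers of $p_2$. By Theorem \ref{cones}, $D$ is ample if and only if $\gamma$ is positive definite and $\tr(\gamma^{-1}v^\dagger v)<1$. By Lemma \ref{numbers},
$$I(D):=D\cdot\CL\cdot M^{d-1}=\beta\cdot M^{d-1}+\frac{M^d}{d}\big(a\tr(\gamma)-2\langle u,v\rangle\big).$$
The formula for $h_\CL(C_K)=I(\CL/a)/2$ follows. Put $e=\beta\cdot M^{d-1}-M^d\lambda_1/(ad)$.

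Assume that $D$ is ample, and let $s$ be the positive square root of $\gamma$. The Cauchy--Schwarz inequality gives
$$\langle u,v\rangle^2=\langle us,vs^{-1}\rangle^2\leq\tr(su^\dagger us)\tr(\gamma^{-1}v^\dagger v)\leq\lambda_1\tr(\gamma).$$
Hence $a\tr(\gamma)-2\langle u,v\rangle\geq-\lambda_1/a$, which means $I(D)\geq e$. By continuity and Theorem \ref{cones}, this holds for every pseudo-effective $D$. Taking $D=\bar x/\deg(x)$, we obtain $e_2(\CL)\geq e$.

If $u=0$, all points of $C(k)$ have height $e$, and we are done. Otherwise, let $\varpi$ be the spectral projector of $u^\dagger u$ for the eigenvalue $\lambda_1>0$. Put
$$r=\tr(\varpi),\qquad b=\frac{\lambda_1}{a^2r},\qquad v=\frac{u\varpi}{ar},\qquad D_0=\alpha_1+p_2^*(b\varpi)+Q_v.$$
Then $v^\dagger v=b\varpi/r$ and $a\tr(b\varpi)=\langle u,v\rangle=\lambda_1/a$, so $I(D_0)=e$. For $\epsilon>0$ we have
$$\tr\big((b\varpi+\epsilon)^{-1}v^\dagger v\big)=\frac{b}{b+\epsilon}<1.$$
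Thus $D_0$ is a limit of rational ample classes $D$ of relative degree 1. By Bertini's theorem, a multiple of such a $D$ is represented by infinitely many prime divisors. They give infinitely many points of height $I(D)$. Therefore $e_1(\CL)\leq e$.

Heights of points are rational, so $e$ can be attained only if $\lambda_1\in\QQ$. Assume this. Then $\varpi$ is rational, say $m\varpi\in\End(A)$ with $m>0$. We have
$$D_0=(\id\times m\varpi)^*D',\qquad D'=\alpha_1+\frac{b}{m^2}M+Q_{v/m},$$
and $D'^{\,d+1}=0$ by \eqref{top}. By Proposition \ref{square}, $D'$ is the pull-back of an ample rational class on $A$. Hence a multiple of $D_0$ is represented by a base-point-free linear system.

Let $E$ be a member of this system. Its intersection with $(\CL-eM/M^d)\cdot M^{d-1}$ is zero. A horizontal component $\bar x$ contributes $\deg(x)(h_\CL(x)-e)\geq0$. A vertical component $C\times\Gamma$ contributes $a\,\Gamma\cdot M^{d-1}>0$. So every component of $E$ is the closure of a point of height $e$. As $E$ can be chosen to contain none of finitely many given prime divisors, there are infinitely many such points.
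\end{proof}

\section{All possible successive minima}

This section contains the proofs of Theorems \ref{main} and \ref{nef}. Heights do not change when a model is pulled back to a dominating one, so we freely put finitely many models on the same $\CX$. We write $\CL\leq\CL'$ if $\CL'-\CL$ is pseudo-effective. An intersection number of nef classes does not decrease when a factor is replaced by a larger nef class.

\subsection{The necessary conditions}

\begin{proposition}\label{strict}
Let $\CL$ be a $\pi$-nef model. If $h_\CL(x_0)<h_\CL(X)$ for some $x_0\in X(\ol K)$, then $h_\CL(X)<e_1(\CL)$.
\end{proposition}

\begin{proof}
We first pass to the generic curve. Assume that $M$ is very ample. Let $B'$ be the intersection of $d-1$ generic members of $|M|$, over the function field $k'$ of $|M|^{d-1}$. The incidence variety in $B\times|M|^{d-1}$ is a fiber product of projective bundles over $B$. Hence $B'$ is a normal projective curve, $\CX\times_BB'$ is integral, and $k'(B')$ is purely transcendental over $K$. This base change preserves $\pi$-nefness, the heights of $X$ and of its points, and the Zariski density of sets of points. It therefore does not increase $e_1$. So we may assume that $B$ is a curve, over a field which need not be algebraically closed.

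Fix a closed point $b\in B$. After adding a real multiple of $\pi^*b$ to $\CL$, we have
$$h_\CL(x_0)<0<h_\CL(X).$$
Let $\CN$ run over $\pi$-ample $\QQ$-line bundles tending to $\CL$ in a finite-dimensional subspace of $\Pic(\CX)_\RR$, and put $N=\CN|_X$. As $L$ is ample, $h_\CL$ is bounded below and every height function on $X$ is $O(|h_\CL|+1)$. Thus $e_1(\CN)\to e_1(\CL)$. In the following, $m$ is large and divisible.

Let $\CV_m\subseteq\pi_*(m\CN)$ be the subsheaf generated by the global sections, and let $r_m$ be its rank. The higher direct images of $m\CN$ vanish, so
$$h^0(B,\CV_m)=h^0(\CX,m\CN)\geq\chi(m\CN)=h_\CN(X)\,N^n\,\frac{m^{n+1}}{n!}+O(m^n).$$
In particular $m\CN$ has a non-zero section, and $e_1(\CN)\geq0$. More generally, a non-zero section of $\CV_m(-jb)$ forces $m\,e_1(\CN)\geq j\deg b$. Hence $h^0(B,\CV_m)\leq r_m(m\,e_1(\CN)+\deg b)$. We conclude that
\begin{equation}\label{rank}
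h_\CN(X)\,N^n\leq e_1(\CN)\limsup_m\frac{n!\,r_m}{m^n}.
\end{equation}

Now we bound $r_m$. Let $\nu:\wt\CX\to\CX$ be the normalized blow-up along $\bar x_0$. Let $\CE$ be its exceptional Cartier divisor, with horizontal components $\CE_i$ and generic fiber $E$. Choose an effective divisor $F$ pulled back from $B$ which is at least the vertical part of $\CE$. Let $Z_i$ be the intersection of $\CE_i$ with the $(n-1)$-th power of a fixed ample class. Then $\nu_*Z_i$ is a positive multiple of $\bar x_0$. So there is $c_0>0$ with $\nu^*\CN\cdot Z_i\leq-c_0$ for all $i$ and all $\CN$ close to $\CL$.

Let $D$ be the divisor on $\wt\CX$ of a non-zero section of $m\CN$, and put
$$j=\min_i\ \mathrm{ord}_{\CE_i}(D)/\mathrm{ord}_{\CE_i}(\CE).$$
The divisor $D+j(F-\CE)$ is effective, and it does not contain some $\CE_i$. For this $i$,
$$0\leq -mc_0+j\,(F-\CE)\cdot Z_i.$$
Hence $j\geq\delta m$ for a rational $\delta>0$ independent of $\CN$, $m$ and $D$. Decreasing $\delta$, we may assume that $\nu^*L-\delta E$ is ample. We have shown $r_m\leq h^0(m(\nu^*N-\delta E))$. Substitute this in \eqref{rank} and let $\CN\to\CL$. We get
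$$0<h_\CL(X)\,L^n\leq e_1(\CL)\,(\nu^*L-\delta E)^n.$$
Since $(\nu^*L-\delta E)^n=L^n-\delta^n(-E|_E)^{n-1}<L^n$, the result follows.
\end{proof}

If no point $x_0$ as in the proposition exists, then $h_\CL(X)\leq e_{n+1}(\CL)\leq\cdots\leq e_1(\CL)$. Together, the two cases give the ``only if'' part of Theorem \ref{main}.

\begin{proof}[Proof of Theorem \ref{nef}(1)]
Heights of points are non-negative, since $\CL$ is nef. Let $Z\subsetneq X$ be closed, and let $\CN$ be an ample $\QQ$-line bundle on $\CX$. Intersect $n$ general members of a very ample multiple of $\CN$. The horizontal components give points outside $Z$, and the vertical components meet $\CL\cdot M^{d-1}$ non-negatively. So some point outside $Z$ has height at most $\CN^n\cdot\CL\cdot M^{d-1}/(\CN|_X)^n$. Now let $\CN\to\CL$.
\end{proof}

\subsection{Reduction to projective spaces}

Choose finite surjective morphisms $\rho:B\to\PP^d_k$ and $f:X\to\PP^n_K$ with $\rho^*\CO(1)=qM$ and $f^*\CO(1)=rL$. Put $K_0=k(\PP^d)$, and polarize $\PP^d$ by $\CO(1)$.

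\begin{lemma}\label{transfer}
Let $(\CX_0,\CL_0)$ be a model of $(\PP^n_{K_0},\CO(1))$. Let $\CX$ be a model of $X$ on which $f$ extends to $\tilde f:\CX\to\CX_0$, and put $\CL=r^{-1}\tilde f^*\CL_0$. Then
$$h_\CL(X)=\kappa\,h_{\CL_0}(\PP^n),\qquad e_i(\CL)=\kappa\,e_i(\CL_0),\qquad\text{where }\kappa=qM^d/r.$$
If $\CL_0$ is nef or $\pi$-nef, then so is $\CL$.
\end{lemma}

\begin{proof}
We have $[K:K_0]=q^dM^d$ and $\deg f=r^nL^n$. The projection formula gives the first equality, and also $h_\CL(x)=\kappa\,h_{\CL_0}(f(x))$. The number $e_i$ is the infimum of all $t$ such that the points of height at most $t$ have a closure of dimension at least $n+1-i$. The finite surjective map $X\to\PP^n_{K_0}$ preserves these dimensions. The last assertion is clear.
\end{proof}

The constant $\kappa$ is positive, rational and independent of $\CL_0$. For all the existence statements, we may therefore assume
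$$B=\PP^d,\qquad M=\CO(1),\qquad K=k(t_1,\dots,t_d),\qquad (X,L)=(\PP^n_K,\CO(1)).$$
We use coordinates $x_1,\dots,x_{n+1}$ on $X$. Denote by $H$ the constant model on $\PP^n\times B$. Denote by $\hgt$ the Weil height, defined by the constant model, on any projective space over $\ol K$. A point whose coordinates are polynomials in $t$ of degree at most $l$ has $\hgt\leq l$.

Put $k_j=k(t_i:i\neq j)$, and let $\hgt_j$ be the Weil height of the function field $K=k_j(t_j)$ of one variable. It does not increase under $k_j$-linear projections.

\begin{lemma}\label{partial}
We have $\hgt\geq\hgt_j$. In particular, if the $k_j$-span of the coordinates of a point $y$ contains $z$ and $t_j^lz$ for some $z\in\ol K^\times$ and some integer $l\geq0$, then $\hgt(y)\geq l$.
\end{lemma}

\begin{proof}
Take a projective variety with function field $K(y)$ on which $y$, $(1:t_1:\dots:t_d)$ and $(1:t_i)_{i\neq j}$ define morphisms to projective spaces. Let $N$, $M$, $M_j$ be the three pull-backs of $\CO(1)$. They are nef and $M_j\leq M$. Thus
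$$\deg(y)\,\hgt_j(y)=N\cdot M_j^{d-1}\leq N\cdot M^{d-1}=\deg(y)\,\hgt(y).$$
For the second assertion, note that $\hgt_j(y)\geq\hgt_j(z:t_j^lz)=l$.
\end{proof}

Let $\Phi$ be a tuple of forms of degree $m$ in $x$, with coefficients in $k[t]$ and with no common zero in $X(\ol K)$. On the closure of its graph over $B$, we get a nef model
$$\CL_\Phi=\frac1m\Phi^*\CO(1),\qquad h_{\CL_\Phi}(x)=\frac1m\hgt(\Phi(x)).$$
We will use three properties of this construction.
\begin{enumerate}[(a)]
\item If $\Phi$ has degree at most $l$ in $t$, then $\Phi^*\CO(1)\leq mH+lM$.
\item If $\Phi$ contains a tuple $f\Phi'$ for a non-zero form $f$, then $\Phi'^*\CO(1)\leq\Phi^*\CO(1)$.
\item If $m=1$, then $(n+1)h_{\CL_\Phi}(X)$ is the Weil height of the tuple of maximal minors of the matrix of $\Phi$.
\end{enumerate}
The first two hold because a linear projection decreases the pull-back of $\CO(1)$ by an effective divisor. For (c), extend the image of the matrix to a subbundle $S$ of a trivial bundle on a birational modification of $B$. The model is the bundle of lines in $S$. The push-forward of $\CO(1)^{n+1}$ is $-c_1(S)$, which is the pull-back of the Pl\"ucker class.

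\subsection{Construction of the models}

Let $a=(a_1\geq\cdots\geq a_{n+1})$ be a real sequence. For $x\in X(\ol K)$, put $w_a(x)=a_i$, where $i$ is the first index with $x_i\neq0$. We say that a model $\CL$ has \emph{type $a$} if
$$h_\CL(x)\geq w_a(x)\ \text{ for all }x\in\PP^n(\ol K),\qquad h_\CL(x)=w_a(x)\ \text{ for all }x\in\PP^n(k).$$

\begin{lemma}\label{type}
A model of type $a$ has $e_i(\CL)=a_i$ for all $i$. The values $h_\CL(X)$ of the $\pi$-nef (resp. nef) models of type $a$ form an interval.
\end{lemma}

\begin{proof}
Outside $\{x_1=\cdots=x_i=0\}$, all heights are at least $a_i$. A closed subset of codimension at least $i$ misses some $k$-point of $\{x_1=\cdots=x_{i-1}=0\}$, and this point has height at most $a_i$. This proves the first assertion. The models in the second assertion form a convex set, and $h_\CL(X)$ is continuous along segments.
\end{proof}

More generally, $w_a$ is linear in $a$, so the type is compatible with convex combinations. Adding $sM$ to $\CL$ adds $s$ to $h_\CL(X)$ and to every $a_i$. It remains to locate the ends of the intervals.

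\begin{proposition}\label{ends}
Let $a_1\geq\cdots\geq a_{n+1}\geq0$ be real numbers, and assume $d\geq2$.
\begin{enumerate}[(1)]
\item For every $m\geq2$, there is a nef model $\CL$ of type $a$ with
$$(1-1/m)H+a_1M\leq\CL\leq H+a_1M.$$
In particular, $h_\CL(X)\geq(1-1/m)^na_1$.
\item There are $\pi$-nef models of type $a$ with $h_\CL(X)\to-\infty$.
\item If $a_i=0$ for $i>d$, there are nef models of type $a$ with $h_\CL(X)\to a_1/(n+1)$. The limit is attained if $a$ is rational.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The sequence $a$ is a convex combination of non-increasing sequences of non-negative integers. So we may assume that $a$ is integral. Let $\Phi$ consist of the forms
$$x_i^m,\qquad t_1^{ma_i}x_i^m,\qquad \mu\,x_1x_i^{m-1},$$
where $1\leq i\leq n+1$ and $\mu$ runs over the monomials in $t$ of degree at most $ma_1$. If $x_i\neq0$, then $\hgt(\Phi(x))\geq ma_i$ by Lemma \ref{partial}. If $x\in\PP^n(k)$, the coordinates of $\Phi(x)$ have degree at most $m\,w_a(x)$. So $\CL_\Phi$ has type $a$. The upper bound is (a), and the lower bound is (b) with $\Phi'=(\mu x_i^{m-1})$.

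(2) For an integer $N>0$, let $\CP$ be the model defined by the linear forms
$$x_1,\ \dots,\ x_{n+1},\qquad t_1^Nx_i+t_2^Nx_{i+1}\quad(1\leq i\leq n).$$
If $x_i\neq0$ for some $i\leq n$, apply Lemma \ref{partial} with $j=1$ and $z=x_i$. If $x_{n+1}\neq0$, apply it with $j=2$ and $z=x_{n+1}$. We find that $\CP$ has type $(N,\dots,N)$. On the other hand, (b) and (c) give
$$H\leq\CP,\qquad h_\CP(X)\leq\frac{nN}{n+1}.$$
Put $\lambda=1/(2n+2)$, and let $\CL'$ be a model of type $a/\lambda$ given by (1). Then
$$\CL=\lambda\CL'+(1-\lambda)(\CP-NM)$$
is $\pi$-nef of type $a$. The inequality $\lambda\CL'+(1-\lambda)\CP\leq\CP+a_1M$ between nef classes yields
$$h_\CL(X)\leq\frac{nN}{n+1}+a_1-(1-\lambda)N=a_1-\frac{N}{2n+2}.$$

(3) Assume first that $a$ is rational, and choose $m>0$ with $ma$ integral. Take
$$\Phi=\Big(x_1^m,\ \dots,\ x_{n+1}^m,\ \sum_{i\leq\min(d,\,n+1)}t_i^{ma_i}x_i^m\Big).$$
If $x_i\neq0$ and $i\leq d$, then Lemma \ref{partial} with $j=i$ and $z=x_i^m$ gives $\hgt(\Phi(x))\geq ma_i$. For $i>d$ this is trivial. As in (1), it follows that $\CL_\Phi$ has type $a$. Property (c), and Lemma \ref{transfer} for the $m$-th power map, give $h_{\CL_\Phi}(X)=a_1/(n+1)$.

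For real $a$, fix a rational $\epsilon\in(0,1)$. By rounding down $a_{n+1}$ and the differences $a_i-a_{i+1}$, write $a=a'+a''$. Here $a'$ and $a''$ are non-increasing and non-negative, $a'$ is rational, and $a_1''\leq\epsilon$. Let $\CL'$ be the model of type $a'/(1-\epsilon)$ just constructed, and let $\CL''$ be a model of type $a''/\epsilon$ given by (1). Then $\CL=(1-\epsilon)\CL'+\epsilon\CL''$ is nef of type $a$. As $H\leq\CL'$, we have $\CL\leq\CL'+\epsilon M$. Hence
$$\frac{a_1}{n+1}\leq h_\CL(X)\leq\frac{a_1}{(1-\epsilon)(n+1)}+\epsilon,$$
where the first inequality is Theorem \ref{nef}(1).
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{nef}]
Only the existence statements are left. If $c=a_1=\cdots=a_{n+1}$, take $H+cM$. If $c<a_1$, shift to the case $a_{n+1}\geq0$, and combine Lemma \ref{type} with parts (1) and (2) of Proposition \ref{ends}. This proves Theorem \ref{main}. Parts (1) and (3) give Theorem \ref{nef}(2) in the same way.

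For Theorem \ref{nef}(3), let $l$ be the least positive integer with $\binom{l+d}{d}\geq n+2$. Then
$$l^d/d!\leq\binom{l-1+d}{d}\leq n+1.$$
Choose distinct monomials $\mu_0=1,\mu_1,\dots,\mu_{n+1}$ in $t$ of degree at most $l$. Put $x_0=-\sum_{i\geq1}\mu_ix_i$ and $\Phi=(x_0,\dots,x_{n+1})$. By (c), we have $0<h_{\CL_\Phi}(X)\leq l/(n+1)$. It suffices to prove $\hgt(\Phi(x))\geq1$ for every $x\in X(\ol K)$.

The polynomial $\sum_{i\geq0}x_i\mu_i(T)\in\ol K[T_1,\dots,T_d]$ is non-zero and vanishes at $T=t$. Substitute $T_1=t_1$, $T_2=t_2$, and so on, and let $T_j=t_j$ be the first substitution which makes it zero. Just before that step, take a non-zero coefficient with respect to $T_{j+1},\dots,T_d$. This is a polynomial $q\in\ol K[T_j]$ which is divisible by $T_j-t_j$, and whose coefficients lie in the $k_j$-span of the $x_i$. By Gauss's lemma, the height of the vector of coefficients is additive in products of polynomials. Therefore
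$$\hgt(\Phi(x))\geq\hgt_j(\Phi(x))\geq\hgt_j(q)\geq\hgt_j(1:t_j)=1.$$
This completes the proof.
\end{proof}

The extreme case $e_{n+1}=(n+1)h$ also occurs for N\'eron--Tate heights. Take $d=n+1$, an abelian variety $A$ of dimension $d$ over $k$, and a finite map $\phi:A\to\PP^d$ with $\phi^*\CO(1)$ symmetric. The N\'eron--Tate height on $A_K$ is $\hgt\circ\phi$. Let $X'\subset A_K$ be the preimage of the hyperplane $x_0=\sum t_ix_i$. It is integral, since its closure in $A\times B$ is a projective bundle over $A$. The hyperplane is the model in Proposition \ref{ends}(3) for $a=(1,\dots,1)$ and $m=1$. By Lemma \ref{transfer}, all the minima of $X'$ equal 1, while its height is $1/(n+1)$.

\section{The arithmetic case}

In this section we prove Theorem \ref{arithmetic}. As in Lemma \ref{transfer}, a finite map to $\PP^n_K$ reduces it to the case $(X,L)=(\PP^n_K,\CO(1))$. We work on $\PP^n_\ZZ\times\CB$ and vary only the metric of $\CO(1)$. We divide all heights by the total mass of $c_1(\ol M)^d$, and we let $\mu$ be the corresponding probability measure on $\CB(\CC)$.

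\subsection{Averaging of metrics}

A \emph{weight} is a continuous plurisubharmonic function $\psi$ on $\CC^{n+1}\setminus\{0\}$, invariant under complex conjugation, with $\psi(zx)=\psi(x)+\log|z|$ for $z\in\CC^\times$. It defines the semipositive metric $\|s\|=|s|e^{-\psi}$ on $\CO(1)$. Every weight is a uniform limit of smooth weights. Let $E(\psi)$ be the arithmetic self-intersection number of $(\CO(1),\psi)$ on $\PP^n_\ZZ$, divided by $n+1$. The functional $E$ is increasing and satisfies $E(\psi+s)=E(\psi)+s$, so it is 1-Lipschitz for the supremum norm.

Write $|x|=\max|x_i|$ and $x^m=(x_i^m)_i$. We will use the standard formula
\begin{equation}\label{det}
E\Big(\frac1m\log|Gx^m|\Big)=\frac{\log|\det G|}{m(n+1)},\qquad G\in\mathrm{GL}_{n+1}(\RR).
\end{equation}
Indeed, $E(\log|x|)=0$. The difference $E(\psi\circ G)-E(\psi)$ is independent of $\psi$, so it is a continuous additive character of $G$, and it is determined by its values on scalars. The case of general $m$ follows by the projection formula.

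A \emph{family} $\Psi$ is an expression $\Psi_b=\sum_j\chi_j(b)\psi_j$ for $b\in\CB(\CC)$. Here the $\psi_j$ are finitely many smooth weights, and $(\chi_j)$ is a smooth partition of unity invariant under conjugation. A family defines a model of the kind required in Theorem \ref{arithmetic}, and
\begin{equation}\label{integral}
h_\Psi(X)=\int E(\Psi_b)\,d\mu(b).
\end{equation}
For a constant family, this is the projection formula. The general case follows from the change-of-metric formula. Only the curvature along the fibers contributes there, since $c_1(\ol M)^d$ has top degree on $\CB(\CC)$.

The next lemma says that points of bounded height see only the mean of a rapidly oscillating family. The height of $X$, in contrast, sees the individual weights.

\begin{lemma}\label{averaging}
Let $\psi_1,\dots,\psi_r$ be smooth weights with mean $\psi$. For any $\epsilon>0$ and $T\in\RR$, there is a family $\Psi$ with the following properties.
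\begin{enumerate}[(1)]
\item $h_\Psi(X)\leq r^{-1}\sum_jE(\psi_j)+\epsilon$.
\item For each $x\in X(\ol K)$, either $|h_\Psi(x)-h_\psi(x)|\leq\epsilon$, or both heights exceed $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\psi_0$ be the Fubini--Study weight, with curvature $\omega$. The differences $\varphi_j=\psi_j-\psi_0$ are smooth functions on $\PP^n(\CC)$. For $x\in X(\ol K)$ and almost every $b$, let $u_{j,x}(b)$ be the mean of $\varphi_j$ over the fiber of $\bar x(\CC)$ above $b$. These functions are uniformly bounded and invariant under conjugation. For $\Psi=\sum\chi_j\psi_j$, we have
\begin{equation}\label{points}
h_\Psi(x)=h_{\psi_0}(x)+\sum_j\int\chi_j\,u_{j,x}\,d\mu.
\end{equation}
The choice $\chi_j=1/r$ gives $h_\psi$. So for (2) we only need to consider the set $S$ of points with $h_{\psi_0}(x)\leq T+\max_j\sup|\varphi_j|$.

We claim that the functions $u_{j,x}$ with $x\in S$ form a relatively compact subset of $L^1(\mu)$. As $\ol M$ is big, some multiple of it has a non-zero section of supremum norm less than 1. Compute one factor $\ol M$ of $h_{\psi_0}(x)$ with this section. Since the other factors are nef, we get
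$$h_{\psi_0}(x)\geq c_1\,\frac{\bar x_\QQ\cdot\CO(1)\cdot M_\QQ^{d-1}}{\deg(x)}$$
with $c_1>0$ independent of $x$. The nef and big class $M_\QQ$ is the sum of an ample and an effective $\QQ$-divisor. It follows that the positive currents
$$\Theta_x=\frac1{\deg(x)}\pi_*\big(\omega\wedge[\bar x(\CC)]\big),\qquad x\in S,$$
have bounded mass with respect to a K\"ahler metric on $\CB(\CC)$. Choose $c_2$ with $\pm dd^c\varphi_j\leq c_2\omega$. Then $\pm dd^cu_{j,x}\leq c_2\Theta_x$. Thus the Laplacians of the $u_{j,x}$ are measures of bounded total variation. The Green operator of a compact manifold is compact from measures to $L^1$, and $\mu$ has bounded density. The claim follows.

Cut the quotient of $\CB(\CC)$ by conjugation into finitely many Borel sets of small diameter. As $\mu$ has no atoms, we can cut each of them into $r$ pieces of equal measure. Let $B_j\subseteq\CB(\CC)$ be the preimage of the union of the $j$-th pieces. As the diameters tend to zero,
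$$\int_{B_j}u\,d\mu\longrightarrow\frac1r\int u\,d\mu$$
for every continuous invariant function $u$. By density, the convergence is uniform on compact sets of invariant functions in $L^1(\mu)$. Fix the $B_j$ so that the error is at most $\epsilon/(2r)$ for all $u_{j,x}$ with $x\in S$. Finally, approximate the characteristic functions of the $B_j$ in $L^1(\mu)$ by a smooth invariant partition of unity $(\chi_j)$. For a close enough approximation, (1) follows from \eqref{integral} and (2) follows from \eqref{points}.
\end{proof}

\subsection{Construction of the metrics}

\begin{proof}[Proof of Theorem \ref{arithmetic}]
By adding a constant to the weights, we may assume $a_{n+1}\geq0$. Call a point \emph{special} if its coordinates are zero or roots of unity. Call a family \emph{admissible} if $h_\Psi\geq w_a-\epsilon$ at all points and $h_\Psi\leq w_a+\epsilon$ at special points. Special points are dense in every coordinate subspace. So the proof of Lemma \ref{type} shows that admissible families have $|e_i-a_i|\leq\epsilon$, and that their heights $h_\Psi(X)$ form an interval. We show that this interval contains $(-\infty,a_1)$.

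Put $\psi_a(x)=\max_i(a_i+\log|x_i|)$. Suppose that a smooth weight $\psi$ satisfies
\begin{equation}\label{sandwich}
\psi_a(x)-\epsilon/2\leq\psi(x)\leq w_a(x)+\log|x|+\epsilon/2.
\end{equation}
Computing heights with the sections $x_i$, and using that $\ol M$ is nef, we get $h_\psi\geq w_a-\epsilon/2$. At a special point, $h_\psi$ is the mean of $\psi$ over the Galois conjugates, so $h_\psi\leq w_a+\epsilon/2$.

For the upper end, consider the weight
$$\psi(x)=\max\Big\{\psi_a(x),\ a_1+\frac1m\log|x_1|+\Big(1-\frac1m\Big)\log|x|\Big\}.$$
It satisfies \eqref{sandwich} with $\epsilon=0$, so its close smooth approximations are admissible. The hermitian line bundle $(\CO(1),\psi)$ is nef. So is $(1-1/m)\CO(1)$ with the metric given by $a_1+(1-1/m)\log|x|$. Their difference is effective, by the section $x_1$. Hence $E(\psi)\geq(1-1/m)^na_1$, and this bound tends to $a_1$.

For the lower end, fix $N>0$, and choose an integer $r>n$ with $nN/r<\epsilon/4$. For $1\leq j\leq r$, put
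$$y_i=(e^{a_i}x_i)^m,\qquad \ell_j=\sum_{i=1}^{n+1}j^{i-1}y_i,\qquad
\psi_j=\frac1m\log\max\big\{|\ell_j|,\ e^{-mN}|y_2|,\ \dots,\ e^{-mN}|y_{n+1}|\big\}.$$
By \eqref{det},
$$E(\psi_j)=\frac{a_1+\cdots+a_{n+1}-nN}{n+1}.$$
Note that $\psi_a=\frac1m\log|y|$. There is a constant $c_3$, depending only on $n$ and $r$, such that
$$\psi_a-N-c_3/m\leq\psi_j\leq\psi_a+c_3/m.$$
Any $n+1$ of the forms $\ell_j$ are linearly independent. After enlarging $c_3$, at each $x$ we therefore have $\psi_j(x)\geq\psi_a(x)-c_3/m$ for all but at most $n$ indices $j$. So the mean of the $\psi_j$ is within $nN/r+c_3/m$ of $\psi_a$.

Take $m$ large, and replace the $\psi_j$ by close smooth approximations. Then their mean satisfies \eqref{sandwich}. Apply Lemma \ref{averaging} with $\epsilon/2$ and $T=a_1+\epsilon$. The resulting family is admissible, and
$$h_\Psi(X)\leq a_1-\frac{nN}{n+1}+\epsilon.$$
Letting $N\to\infty$ completes the proof.
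\end{proof}

\end{document}
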